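\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title[A Mean-Value Formula for Jacobi Zeros]
{A Mean-Value Formula for Jacobi Zeros: A Short Proof of the Affine Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 33C45; Secondary 34C10}

\keywords{Jacobi polynomials, zeros, Gautschi's conjectures, affine scaling,
mean-value formula}

\begin{document}

\begin{abstract}
Castillo and Rafaeli settled two conjectures of Gautschi by finding ranges of
$\sigma$ in which the angular zeros of $P_n^{(\alpha,\beta)}$, multiplied by
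$n+\sigma$, increase or decrease with $n$. We give one short proof of both of
their comparison theorems, with the same thresholds and all cases of equality.
We do not prescribe $\sigma$. We instead express the value of $\sigma$ at which
two scaled zeros coincide in terms of a mean value of an elementary function,
and read both theorems off this identity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha,\beta>-1$, and let $\cos\theta_{n,k}$, where
\[
0<\theta_{n,1}<\cdots<\theta_{n,n}<\pi,
\]
be the zeros of the Jacobi polynomial $P_n^{(\alpha,\beta)}$. The indices always
satisfy $n\geq1$ and $1\leq k\leq n$. Put $\rho\coloneqq(\alpha+\beta+1)/2$.
This paper concerns the sign of
\[
\Delta_{n,k}(\sigma)\coloneqq
(n+1+\sigma)\theta_{n+1,k}-(n+\sigma)\theta_{n,k}.
\]

The case $k=1$, $\sigma=0$ was raised by Gautschi and
Leopardi~\cite{GautschiLeopardi} in connection with approximation on spheres.
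Computations with the other zeros led Gautschi to two
conjectures~\cite{Gautschi2009a,Gautschi2009b}, whose domains we take
from~\cite{CR}.

\begin{conjecture}[Gautschi]\label{conj:first}
If $|\beta|\leq1/2$, $\rho\geq0$, and $(\alpha,\beta)\neq(-1/2,-1/2)$, then
$\Delta_{n,k}(0)>0$ for all $n$ and $k$.
\end{conjecture}

\begin{conjecture}[Gautschi]\label{conj:second}
If $|\alpha|\geq1/2$ and $|\beta|\geq1/2$, not both with equality, then
$\Delta_{n,k}(\rho)<0$ for all $n$ and $k$.
\end{conjecture}

The inequality $\Delta_{n,k}(\rho)\geq0$ for $|\alpha|,|\beta|\leq1/2$ goes back
to Ahmed, Laforgia, and Muldoon~\cite{ALM}, and Lun and
Rafaeli~\cite{LunRafaeli} treated the conjectures on large parameter domains.
Castillo and Rafaeli~\cite{CR} deduced both conjectures from two comparison
theorems for a general shift, stated together as Theorem~\ref{thm:main} below.
Their proof fixes $\sigma$, dilates the normal forms of the Jacobi equation by
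$n+\sigma$ and $n+1+\sigma$, and joins the two potentials by a one-parameter
family. It then determines when this family is monotone and when it is constant,
carries out a Sturm comparison for each direction of the inequality, and solves
the equation explicitly in the cases of equality.

We dilate by the zeros themselves, so that both solutions have their $k$th zero
at $1$. The two potentials must then agree at some point, and their equality at
that point is a formula for the root of $\Delta_{n,k}(\sigma)=0$. The formula
holds for all $\alpha,\beta>-1$, and it gives both directions and the cases of
equality at once. No family of potentials is introduced, and no inequality
between potentials has to be proved.

The tools are not new. Lemma~\ref{lem:crossing} is Sturm's comparison theorem in
contrapositive form; compare~\cite[Section~1.82]{Szego}. Moving a zero to $1$ is
the usual way of regarding a Bessel zero as an eigenvalue; see, for
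instance,~\cite{LewisMuldoon}. The function $\Phi$ below and the thresholds are
due to Castillo and Rafaeli, and the computations \eqref{eq:profile}
and~\eqref{eq:endpoint} correspond to their Lemmas~4.3 and~3.1. Our contribution
is Proposition~\ref{prop:mean} and the proof based on it. That proof quotes only
two facts: the interlacing of the zeros and the normal form of the Jacobi
equation.

Section~\ref{sec:results} contains the statements. The formula is proved in
Section~\ref{sec:formula} and the theorem in Section~\ref{sec:orderings}.
Section~\ref{sec:regions}, which is not needed for the theorem, recovers the
conjectures and the parameter classifications of~\cite{CR}.

\section{Main results}
\label{sec:results}

Put $A\coloneqq(1-4\alpha^2)/16$ and $B\coloneqq(1-4\beta^2)/16$. On
$(0,\pi/2)$, define
\[
R(x)\coloneqq\frac{1-x\cot x}{\sin^2x},
\quad
T(x)\coloneqq\frac{1+x\tan x}{\cos^2x},
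\quad
\Phi\coloneqq AR+BT.
\]
We use the notation $s_+\coloneqq\max\{s,0\}$.

\begin{theorem}[{Castillo and Rafaeli \cite[Theorems~2.1 and~2.2]{CR}}]
\label{thm:main}
Let $\alpha,\beta>-1$.
\begin{enumerate}
\item[(i)] If $|\beta|\leq1/2$, then $m\coloneqq\inf\Phi$ is finite, and
$\Delta_{n,k}(\sigma)\geq0$ for all $n$ and $k$ whenever
\[
\sigma\leq\sigma_\uparrow\coloneqq\rho-\frac{(-m)_+}{1+\rho}.
\]
\item[(ii)] If $|\beta|\geq1/2$, then $M\coloneqq\sup\Phi$ is finite, and
$\Delta_{n,k}(\sigma)\leq0$ for all $n$ and $k$ whenever
\[
\sigma\geq\sigma_\downarrow\coloneqq\rho+\frac{M_+}{1+\rho}.
\]
\end{enumerate}
In both parts, the inequalities are all equalities if $|\alpha|=|\beta|=1/2$ and
$\sigma=\rho$, and are all strict otherwise.
\end{theorem}

The additional assumption $\sigma>-1$ made in~\cite{CR} for part~(i) will not be
needed.

Zeros of orthogonal polynomials of consecutive degrees
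interlace~\cite[Theorem~3.3.2]{Szego}, so $\theta_{n+1,k}<\theta_{n,k}$. We may
therefore write
\begin{equation}
\Delta_{n,k}(\sigma)=(\theta_{n,k}-\theta_{n+1,k})(\tau_{n,k}-\sigma),
\quad
\tau_{n,k}\coloneqq\frac{\theta_{n+1,k}}{\theta_{n,k}-\theta_{n+1,k}}-n.
\label{eq:critical}
\end{equation}
Thus $\Delta_{n,k}(\sigma)$ has the sign of $\tau_{n,k}-\sigma$, and the problem
is to locate $\tau_{n,k}$.

\begin{proposition}[Mean-value formula]\label{prop:mean}
Let $\alpha,\beta>-1$, $a\coloneqq\theta_{n,k}$, and
$b\coloneqq\theta_{n+1,k}$. There is a $t\in(0,1)$ such that
\begin{equation}
\tau_{n,k}=\rho+\frac{\mu}{N},
\label{eq:mean}
\end{equation}
where
\[
\mu\coloneqq\frac1{a^2-b^2}\int_b^a2s\,\Phi\Bigl(\frac{st}2\Bigr)\,ds,
\quad
N\coloneqq n+\rho+\frac{b}{a+b}.
\]
\end{proposition}

The thresholds can be seen in~\eqref{eq:mean}: the numerator $\mu$ is a weighted
mean of $\Phi$, and the denominator $N$ exceeds $1+\rho$. The next two
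corollaries, also from~\cite{CR}, are derived in Section~\ref{sec:regions}.

\begin{corollary}\label{cor:conjectures}
Conjectures~\ref{conj:first} and~\ref{conj:second} are true.
\end{corollary}

\begin{corollary}\label{cor:regions}
Let $\alpha,\beta>-1$.
\begin{enumerate}
\item[(i)] Some $\sigma>-1$ satisfies $\Delta_{n,k}(\sigma)\geq0$ for all $n$
and $k$ if and only if $|\beta|\leq1/2$.
\item[(ii)] One has $\Delta_{n,k}(\rho)\geq0$ for all $n$ and $k$ if and only if
$|\beta|\leq1/2$ and $\alpha^2+3\beta^2\leq1$.
\item[(iii)] One has $\Delta_{n,k}(\rho)\leq0$ for all $n$ and $k$ if and only
if $|\beta|\geq1/2$ and $\alpha^2+3\beta^2\geq1$.
\end{enumerate}
\end{corollary}

\section{Liouville normal form and the mean-value formula}
\label{sec:formula}

By~\cite[equation~(4.24.2)]{Szego}, the function
\[
Y_n(\theta)\coloneqq
\Bigl(\sin\frac\theta2\Bigr)^{\alpha+1/2}
\Bigl(\cos\frac\theta2\Bigr)^{\beta+1/2}
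P_n^{(\alpha,\beta)}(\cos\theta)
\]
satisfies on $(0,\pi)$ the equation
\[
Y_n''+\bigl((n+\rho)^2+V\bigr)Y_n=0,
\quad
V(\theta)\coloneqq\frac{A}{\sin^2(\theta/2)}+\frac{B}{\cos^2(\theta/2)}.
\]
The derivatives of $x^2/\sin^2x$ and $x^2/\cos^2x$ are $2xR(x)$ and $2xT(x)$.
Hence
\begin{equation}
\bigl(\theta^2V(\theta)\bigr)'=2\theta\,\Phi(\theta/2).
\label{eq:profile}
\end{equation}

\begin{lemma}[Sturm]\label{lem:crossing}
Let $u''+pu=0$ and $v''+qv=0$ on $(0,1]$, with $p$ and $q$ continuous. Suppose
that $u(1)=v(1)=0$, that $u$ and $v$ each have exactly $k-1$ zeros in $(0,1)$,
and that $W\coloneqq u'v-uv'$ tends to $0$ at $0$. Then $p(t)=q(t)$ for some
$t\in(0,1)$.
\end{lemma}

\begin{proof}
If not, we may assume by symmetry that $q>p$ on $(0,1)$. The zeros of $u$ cut
$(0,1)$ into $k$ open intervals, so one of these, say $(c,d)$, contains no zero
of $v$. Choose the signs so that $u,v>0$ on $(c,d)$. Then $W'=(q-p)uv>0$ there,
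and $W(d)=u'(d)v(d)\leq0$. Hence $W(c+)<0$. But $W(c+)$ equals $0$ if $c=0$, and
equals $u'(c)v(c)\geq0$ if $c>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Put $\gamma\coloneqq n+\rho$. The functions $u(t)\coloneqq Y_n(at)$ and
$v(t)\coloneqq Y_{n+1}(bt)$ both have their $k$th positive zero at $t=1$, and
their potentials on $(0,1]$ are
\[
p(t)=a^2\bigl(\gamma^2+V(at)\bigr),
\quad
q(t)=b^2\bigl((\gamma+1)^2+V(bt)\bigr).
\]
By the definition of $Y_n$, we have $u=t^{\alpha+1/2}f$ and
$v=t^{\alpha+1/2}g$ with $f$ and $g$ even and analytic near $0$. Since
$f',g'=O(t)$ and $\alpha>-1$,
\begin{equation}
u'v-uv'=t^{2\alpha+1}(f'g-fg')=O(t^{2\alpha+2})\longrightarrow0,
\quad t\downarrow0.
\label{eq:endpoint}
\end{equation}
Lemma~\ref{lem:crossing} gives a $t\in(0,1)$ with $p(t)=q(t)$. In view
of~\eqref{eq:profile}, this says that
\[
(\gamma+1)^2b^2-\gamma^2a^2=a^2V(at)-b^2V(bt)=(a^2-b^2)\mu.
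\]
By~\eqref{eq:critical} and the definition of $N$, the left-hand side is the
product of
\[
(\gamma+1)b-\gamma a=(a-b)(\tau_{n,k}-\rho)
\quad\text{and}\quad
(\gamma+1)b+\gamma a=(a+b)N.
\]
Cancelling $a^2-b^2$ gives~\eqref{eq:mean}.
\end{proof}

\section{Increasing and decreasing scaled zeros}
\label{sec:orderings}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $R$ tends to $1/3$ at $0$ and to $1$ at $\pi/2$, so it is bounded,
while $T$ is positive and unbounded. Hence $m$ is finite if $B\geq0$, and $M$ is
finite if $B\leq0$.

Put $\varepsilon\coloneqq1$, $K\coloneqq(-m)_+$ in part~(i), and
$\varepsilon\coloneqq-1$, $K\coloneqq M_+$ in part~(ii). In both parts $K\geq0$
and $\varepsilon\Phi\geq-K$. Since $N>1+\rho>0$, Proposition~\ref{prop:mean}
gives
\begin{equation}
\varepsilon(\tau_{n,k}-\rho)
=\frac{\varepsilon\mu}{N}
\geq-\frac{K}{N}
\geq-\frac{K}{1+\rho}
\geq\varepsilon(\sigma-\rho),
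\label{eq:chain}
\end{equation}
the last step being the hypothesis on $\sigma$. By~\eqref{eq:critical},
$\varepsilon\Delta_{n,k}(\sigma)\geq0$, as required.

If $\Delta_{n,k}(\sigma)=0$ for some $n$ and $k$, all three inequalities
in~\eqref{eq:chain} are equalities. The second forces $K=0$, the third then
forces $\sigma=\rho$, and the first forces $\Phi=0$ on $[bt/2,at/2]$. Being
analytic, $AR+BT$ vanishes on all of $(0,\pi/2)$. As $R$ is bounded and $T$ is
not, $B=0$, and then $A=0$; that is, $|\alpha|=|\beta|=1/2$. Conversely, if
$A=B=0$, then $\mu=0$, so $\tau_{n,k}=\rho$ for all $n$ and $k$.
\end{proof}

\section{Gautschi's conjectures and sharpness of the regions}
\label{sec:regions}

We follow the outline of~\cite[Sections~4--7]{CR}. The proof of the next lemma
is shorter than the one given there, and Proposition~\ref{prop:mean} replaces a
further Sturm comparison for the first zero. Put
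$C\coloneqq A+3B=(1-\alpha^2-3\beta^2)/4$.

\begin{lemma}\label{lem:RT}
On $(0,\pi/2)$ one has $0<R<1$ and $3R<T$.
\end{lemma}

\begin{proof}
Apply Cauchy's mean value theorem to $R(x)=(\sin x-x\cos x)/\sin^3x$. For some
$\xi\in(0,x)$,
\[
0<3R(x)=\frac{\xi}{\sin\xi\cos\xi}<\frac1{\cos^2\xi}<T(x).
\]
The bound $R(x)<1$ is a rearrangement of $\sin x\cos x<x$.
\end{proof}

Since $\Phi=CR+B(T-3R)$, the lemma gives
\begin{equation}
\sigma_\uparrow=\rho\quad\text{if }B,C\geq0,
\qquad
\sigma_\downarrow=\rho\quad\text{if }B,C\leq0.
\label{eq:spectral}
\end{equation}
For $|\beta|\leq1/2$ it also gives $m\geq\min\{C,0\}$, whence
\begin{equation}
\sigma_\uparrow\geq\min\Bigl\{\rho,\frac{E}{2+2\rho}\Bigr\},
\quad
E\coloneqq2\rho(1+\rho)+2C.
\label{eq:algebraic}
\end{equation}
Expanding, one finds
\begin{equation}
E=(\alpha+1)(\beta+2)+\beta(1-\beta)=2\rho(\beta+2)-\beta(1+2\beta).
\label{eq:E}
\end{equation}

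\begin{proof}[Proof of Corollary~\ref{cor:conjectures}]
Under the hypotheses of Conjecture~\ref{conj:first} we have $E\geq0$: use the
first form in~\eqref{eq:E} if $\beta\geq0$ and the second if $\beta\leq0$. Thus
$\sigma_\uparrow\geq0$, and Theorem~\ref{thm:main}(i) applies with $\sigma=0$.
Under those of Conjecture~\ref{conj:second} we have $B,C\leq0$, and
Theorem~\ref{thm:main}(ii) applies with $\sigma=\rho$. In each conjecture the
excluded points are exactly the cases of equality.
\end{proof}

Write $j_{\nu,k}$ for the $k$th positive zero of the Bessel function $J_\nu$. We
quote the limit $n\theta_{n,k}\to j_{\alpha,k}$, valid for fixed $k$ as
$n\to\infty$~\cite[Theorem~8.1.2]{Szego}. The following statement
contains~\cite[Proposition~2.4]{CR}.

\begin{proposition}\label{prop:ends}
If $C\neq0$, then $\Delta_{n,1}(\rho)$ has the sign of $C$ for all large $n$. If
$B\neq0$ and $\sigma$ is fixed, then $\Delta_{n,n}(\sigma)$ has the sign of $B$
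for all large $n$.
\end{proposition}

\begin{proof}
For $k=1$, the number $\mu$ in~\eqref{eq:mean} is a mean of $\Phi$ over part of
$(0,\theta_{n,1}/2)$, and $\theta_{n,1}\to0$. The first assertion therefore
follows from
\begin{equation}
n(\tau_{n,1}-\rho)\longrightarrow\Phi(0+)=\frac C3.
\label{eq:first-zero}
\end{equation}

For the second, the relation
$P_n^{(\alpha,\beta)}(-x)=(-1)^nP_n^{(\beta,\alpha)}(x)$ gives
$n(\pi-\theta_{n,n})\to j_{\beta,1}$ and
$n(\pi-\theta_{n+1,n})\to j_{\beta,2}$. Hence
\[
\Delta_{n,n}(\sigma)\longrightarrow\pi-\ell,
\quad
\ell\coloneqq j_{\beta,2}-j_{\beta,1}.
\]
Put $x=j_{\beta,1}+\ell t$. By Bessel's equation, $u(t)=\sqrt x\,J_\beta(x)$ has
potential $\ell^2(1+4B/x^2)$. Lemma~\ref{lem:crossing}, with $v(t)=\sin\pi t$
and $k=1$, shows that this potential equals $\pi^2$ at some point. So $\pi-\ell$
has the sign of $B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regions}]
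Proposition~\ref{prop:ends} gives necessity in all three parts. Sufficiency
in~(ii) and~(iii) follows from~\eqref{eq:spectral} and Theorem~\ref{thm:main}.
For~(i), let $|\beta|\leq1/2$. Then $\rho>-1/4$, and $E>-3/4$ by~\eqref{eq:E}.
Thus $\sigma_\uparrow>-1/2$ by~\eqref{eq:algebraic}, and we may take
$\sigma=\sigma_\uparrow$.
\end{proof}

\section{Concluding remarks}

As in~\cite[Section~8]{CR}, the monotone sequences of Theorem~\ref{thm:main}
converge to $j_{\alpha,k}$. Hence
$(n+\sigma_\uparrow)\theta_{n,k}\leq j_{\alpha,k}$ when $|\beta|\leq1/2$, and
$(n+\sigma_\downarrow)\theta_{n,k}\geq j_{\alpha,k}$ when $|\beta|\geq1/2$.

Castillo and Rafaeli show that their thresholds are optimal for the monotonicity
of their family of potentials, and do not claim that they are optimal for the
zeros in general. Formula~\eqref{eq:mean} decides the latter point. For
$|\beta|\leq1/2$, the largest shift that gives the increasing ordering for all
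$n$ and $k$ is $\inf_{n,k}\tau_{n,k}$. If $m\geq0$, this infimum is
$\rho=\sigma_\uparrow$, by Theorem~\ref{thm:main} and~\eqref{eq:first-zero}. If
$m<0$, then $\tau_{n,k}>\rho+m/(n+\rho)$ by~\eqref{eq:mean}, and so
\[
\inf_{n,k}\tau_{n,k}
\geq\min\Bigl\{\tau_{1,1},\,\rho+\frac{m}{2+\rho}\Bigr\}
>\sigma_\uparrow.
\]
The same reasoning applies to $\sup_{n,k}\tau_{n,k}$ and $\sigma_\downarrow$
when $|\beta|\geq1/2$. Each threshold is therefore optimal for the zeros exactly
when it equals $\rho$.

\end{document}
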